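\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{axiom}{Axiom}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mnl}{\mathrm{MNL}}
\newcommand{\rcl}{\mathrm{RCL}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\cG}{\mathcal{G}}

\title{\Large Random Coefficients Logit from Monotonicity Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision maker faces $k$ decisions whose outcome vectors add up. We assume only that a combination of actions is chosen at least as often as any combination it dominates. We show that choices in a typical decision then approximately follow a random coefficients logit rule. When menus are drawn from a bounded density, the error is $O(\sqrt{\log k/k})$, uniformly over all monotone behavior. Neither consistency across menus nor continuity is needed. We also find the worst-case rate for monetary outcomes, and characterize random coefficients logit on finite datasets.
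\end{abstract}

\section{Introduction}

An analyst who records a choice usually sees a small part of a larger problem. A shopper's choice of cereal is one of many purchases, and she may care only about the totals over all of them: money spent, calories bought, time used. The analyst knows neither how she trades off these totals nor how she errs. The standard practice, following Berry, Levinsohn and Pakes (1995), is nevertheless to fit random coefficients logit. This model assumes that utility is linear, that errors are Gumbel, and that the other decisions can be ignored. We show that when there are many other decisions, one ordinal condition makes the model approximately correct.

Our starting point is the axiomatization of Sandomirskiy, Sung, Tamuz and Wincelberg (2023), henceforth SSTW. They derive random coefficients logit from three axioms. \emph{Monotonicity} says that within a menu, better outcomes are weakly more likely to be chosen. \emph{Continuity} rules out jumps in choice probabilities. \emph{Independence of irrelevant decisions} (IID) says that behavior in a menu is unchanged when a separate decision is added. The last is an exact equality imposed across all menus. Probit violates it, and by their theorem so does every other monotone continuous alternative. Their result does not apply to a decision maker who is influenced by the other decisions she faces.

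Our main result is that, in large problems, IID and continuity can both be dropped. Draw $k$ menus from a distribution with a bounded density, and let the decision maker choose from all of them jointly, using any monotone rule. Her utility over totals may be nonlinear, her errors need not be Gumbel, and she need not be a random utility maximizer at all. The analyst sees one of the menus and the choice made in it. The choice probabilities he observes are then within $O(\sqrt{\log k/k})$ of a random coefficients logit rule (Theorem~\ref{thm:main}). This follows from an explicit bound for any given list of menus, in which the outcomes enter only through the frequency of near ties (Theorem~\ref{thm:fixed}).

The functional form is thus a consequence of monotonicity and the size of the problem. The role of IID is to carry it from large problems back to small ones. A probit decision maker is not a logit decision maker in a single menu, but she looks like one in a typical component of a large problem.

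Three further results apply to menus with many ties. First, one fixed random coefficients logit rule predicts the whole sequence of choices almost as well as any monotone rule, unless the choices are nearly optimal for a linear utility (Theorem~\ref{thm:likelihood}). Second, for monetary outcomes no condition on the menus is needed, and the worst-case error over menus with $m$ actions is of exact order $\sqrt{\log(km)/k}$ (Theorem~\ref{thm:scalar}). Third, SSTW ask whether their approach can give a characterization on a smaller domain. We give one on every finite set of menus with rational outcomes (Theorem~\ref{thm:finite}). It implies their main theorem.

The idea of the proof is as follows. Under monotonicity, a combination of actions that is dominated by $N$ combinations has probability at most $1/N$. We show that $1/N$ is not much larger than a logit probability. The tool is a counting version of the Shapley--Folkman lemma (Proposition~\ref{prop:count}), which we prove by attaching Gumbel shocks to a linear program.

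\subsection{Related Literature}

The closest work is SSTW, whose framework we adopt. Their proof extends a rule to infinite products of menus and applies de Finetti's theorem, which requires IID. We work with a single finite product. Other foundations for logit rest on independence of irrelevant alternatives (Luce, 1959) or on entropic attention costs (Mat\v{e}jka and McKay, 2015), and Saito (2018) axiomatizes mixed logit. McFadden and Train (2000) approximate any random utility model by mixed logit, but need a rich class of nonlinear utilities to do so. Our utilities are linear in the given outcomes, so the conclusion restricts behavior.

That monotonicity leads to exponential weights is an old idea when choices are \emph{independent}. It is the cost-efficiency principle of Smith (1978) and Erlander and Smith (1990) in transportation research. In physics it is the theorem that completely passive states are Gibbs states (Pusz and Woronowicz, 1978; Lenard, 1978), for which Salvia and Giovannetti (2020) give bounds with finitely many copies. We make no assumption on how choices are correlated.

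In probability, our results are related to the Gibbs conditioning principle (Van Campenhout and Cover, 1981; Csisz\'ar, 1984; Diaconis and Freedman, 1988). That literature mostly treats identical components conditioned on a regular event. Cator and Ferrari (2026) allow non-identical log-concave components on the integers. Here all components may differ, and the bounds hold simultaneously for all upper sets in $\R^n$, including non-convex sets chosen after the menus are seen. We borrow from Csisz\'ar the use of relative entropy to pass from a joint distribution to its marginals.

Our counting argument combines three known ideas: the Shapley--Folkman lemma (Starr, 1969), counting by maximizing a random linear function (Barvinok and Samorodnitsky, 2007; Barvinok, 2013), and conditioning on the optimal basis of a random linear program (Dyer, Frieze and McDiarmid, 1986). Barvinok and Hartigan (2010) relate such counts to maximum entropy under central limit conditions, which we do not need. For monetary outcomes we use a simpler count. With binary menus it is a known estimate for knapsack problems (Chen, Ma, Mao and Zhang, 2026, \S2.2), and we extend its proof to larger menus.

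\section{Model}\label{sec:model}

A \emph{menu} $M=(A,o)$ consists of a finite non-empty set of actions $A$ and an outcome function $o\colon A\to\R^n$. Action labels come from a countable set. A \emph{stochastic choice rule} $\Phi$ assigns to each menu a distribution $\Phi(M)$ on its actions. Given menus $M_j=(A_j,o_j)$, their \emph{product} $M_1\otimes\cdots\otimes M_k$ is the menu with
\[
A=A_1\times\cdots\times A_k,\qquad o(a)=o_1(a_1)+\cdots+o_k(a_k).
\]
We call its actions \emph{profiles}. We write $K=|A_1|+\cdots+|A_k|$, which is typically exponentially smaller than $|A|$. For a distribution $P$ on $A$, we denote its marginal on $A_j$ by $P_j$.

The \emph{linear logit} and \emph{random coefficients logit} rules are
\[
\mnl^\beta(a\mid M)=\frac{e^{\beta\cdot o(a)}}{\sum_{b\in A}e^{\beta\cdot o(b)}},
\qquad
\rcl^\mu(M)=\int\mnl^\beta(M)\,d\mu(\beta).
\]
Unless stated otherwise, $\beta\in\R^n_{\geq0}$, the probability measure $\mu$ is supported on $\R^n_{\geq0}$, and $|\beta|=\beta_1+\cdots+\beta_n$. When a product menu is fixed, we write $Q^\beta$ for $\mnl^\beta$ on the product and $Q_j^\beta$ for $\mnl^\beta(M_j)$. Then $Q^\beta$ is the product of the $Q^\beta_j$.

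We impose one axiom. Outcomes are ordered coordinatewise.

\begin{axiom}[Monotonicity]
A distribution $P$ on the actions of $(A,o)$ is \textbf{monotone} if $o(b)\geq o(a)$ implies $P(b)\geq P(a)$. A rule $\Phi$ is monotone if $\Phi(M)$ is monotone for every $M$.
\end{axiom}

For example, choosing the action that maximizes $u(o(a))+\varepsilon_a$ is monotone for any nondecreasing $u$ and any independent shocks with a common continuous distribution. Mixtures of such rules are monotone too. The axiom does not link different menus, so $u$ and the shocks may change from one menu to the next.

For comparison, we recall the other two axioms of SSTW. A rule is \emph{continuous} if $\Phi(A,o)$ is continuous in $o$ for each $A$. It satisfies \emph{IID} if the two marginals of $\Phi(M_1\otimes M_2)$ are always $\Phi(M_1)$ and $\Phi(M_2)$.

We write $\tv(p,q)=\frac12\sum_c|p(c)-q(c)|$ for total variation distance and $D(p\|q)=\sum_cp(c)\log\frac{p(c)}{q(c)}$ for relative entropy. The \emph{logit error} of a distribution $P$ on a product menu is
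\[
\Delta(P)=\inf_\mu\frac1k\sum_{j=1}^k\tv\big(P_j,\rcl^\mu(M_j)\big).
\]
The same $\mu$ has to serve all $k$ menus.

\subsection{Implications of the Axiom}

Consider a menu with payoffs $0$, $1$ and $2$. Taken alone, it admits the monotone distribution $(0,\frac12,\frac12)$. This is far from random coefficients logit, under which the probabilities satisfy $p_1^2\leq p_0p_2$.

Now take $k$ copies of the menu, and suppose that payoff $0$ is never chosen. A profile that picks payoff $1$ twice has the same total as a profile that picks $0$ and $2$ in those two places, so it has probability zero. Hence payoff $1$ is chosen in at most one copy, and by symmetry its marginal probability is at most $1/k$. The logit restriction emerges as $k$ grows. Our results show that all logit restrictions emerge, even when no two menus are alike and no two totals are equal.

\section{Monotonicity and Random Coefficients Logit}\label{sec:main}

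Let $\pi$ be the distribution of a random menu with actions $\{1,\ldots,m\}$, $m\geq2$, and outcomes in $[0,1]^n$. For weights $u\geq0$ with $|u|=1$ and distinct actions $c,c'$, consider the utility difference $u\cdot(o(c)-o(c'))$. We say that $\pi$ has \emph{no ties} if each such difference is nonzero almost surely. We say that $\pi$ is \emph{$\varphi$-smooth} if each has a density bounded by $\varphi$. The first property holds if the outcomes have a joint density, and the second holds for some $\varphi$ if that density is bounded.

Menus $M_1,\ldots,M_k$ are drawn independently from $\pi$. The decision maker sees all of them and draws a profile $a$ from $\Phi(M_1\otimes\cdots\otimes M_k)$, where $\Phi$ is measurable. The analyst sees only $M_J$ and $a_J$, for an independent uniformly random index $J$. What he can estimate is the \emph{observed rule}
\[
\Phi_k(c\mid M)=\mathbb{P}[\,a_J=c\mid M_J=M\,].
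\]
Each $\rcl^\mu$ is monotone and is its own observed rule. Our main theorem says that, for large $k$, these are essentially the only observed rules.

\begin{theorem}\label{thm:main}
If $\pi$ has no ties, there is a sequence $\varepsilon_k\to0$ such that for every $k$ and every monotone rule $\Phi$, some $\mu$ satisfies
\[
\int\tv\big(\Phi_k(M),\rcl^\mu(M)\big)\,d\pi(M)\leq\varepsilon_k .
\]
If $\pi$ is $\varphi$-smooth, one can take $\varepsilon_k=C\sqrt{\log k/k}$ for $k\geq2$, where $C$ depends only on $n$, $m$ and $\varphi$.
\end{theorem}

The theorem is proved in \S\ref{sec:proof}. It implies that the limits of observed monotone rules, as $k\to\infty$, are exactly the limits of random coefficients logit rules. These include linear utility maximization, which arises as $|\beta|\to\infty$.

The measure $\mu$ may depend on $\Phi$, $\pi$ and $k$. The background decisions can therefore affect the tastes and the noise level that the analyst estimates. They cannot, beyond the error $\varepsilon_k$, affect the functional form. Under IID we have $\Phi_k=\Phi$ for all $k$, and so $\Phi$ itself is a limit of random coefficients logit rules.

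\subsection{Fixed Menus}

Now fix the menus $M_1,\ldots,M_k$. Call them \emph{normalized} if any two outcomes in the same $M_j$ differ by at most $1$ in each coordinate. This is only a choice of units. Let
\[
G(\beta)=-\log\max_{b\in A}Q^\beta(b)=\sum_{j=1}^k-\log\max_{c\in A_j}Q_j^\beta(c).
\]
A menu contributes appreciably to $G(\beta)$ only if its two best actions under the weights $\beta/|\beta|$ are within about $1/|\beta|$ of each other. With smoothly distributed outcomes, this happens in about $k/|\beta|$ menus. We accordingly define the \emph{tie index}
\[
\kappa=\max_{|\beta|\leq\sqrt k}\frac{|\beta|\,G(\beta)}{k}.
\]
It depends only on the menus. For draws from a $\varphi$-smooth distribution, we will show that $\E\kappa\leq2m^2\varphi+o(1)$.

\begin{theorem}\label{thm:fixed}
Every monotone distribution $P$ on a product of $k$ normalized menus satisfies
\[
\Delta(P)\leq8\sqrt{\frac{n\log(4K)}{k}}+\frac{3(n+\kappa)}{\sqrt k}.
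\]
\end{theorem}

The proof uses monotonicity only through the inequality
\begin{equation}\label{eq:rank}
P(a)\leq\frac1{N(a)},\qquad\text{where } N(a)=\big|\{b\in A: o(b)\geq o(a)\}\big|.
\end{equation}
It therefore tolerates large violations of the axiom. If a profile can be up to $e^\lambda$ times as likely as one that dominates it, the same proof gives the bound with an extra term $3\sqrt{\lambda/k}$.

The rate cannot be improved by more than the logarithm, as we show in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
There is a constant $c_0>0$ such that, for infinitely many $k$, some monotone $P$ on a product of $k$ normalized binary menus with $n=1$ and $\kappa\leq1$ has $\Delta(P)\geq c_0/\sqrt k$.
\end{proposition}

\subsection{The Role of Ties}\label{sec:ties}

When $n\geq2$, some condition on ties is necessary. Take $k$ copies of the menu with outcomes
\[
(0,0),\qquad\Big(\frac12,-\frac12\Big),\qquad\Big(\frac1{\sqrt2},-\frac1{\sqrt2}\Big).
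\]
All profiles tie under equal weights, so one profile dominates another only if their totals are equal. Since $\sqrt2$ is irrational, no other profile has the same total as the one that always picks the middle action. Choosing this profile with certainty is therefore monotone. But a linear logit rule picks the middle action with probability at most $\frac12$, so $\Delta(P)\geq\frac12$ for every $k$.

\section{Arbitrary Menus}\label{sec:arbitrary}

The example has two special features. The decision maker exactly maximizes a linear utility, and outcomes have more than one dimension. In this section we show that removing either feature restores the conclusion, however many ties there are.

\subsection{Imperfect Choice and Prediction}

Define the \emph{regret} of a profile as its shortfall under the weights most favorable to it:
\[
\sigma(a)=\min_{u\geq0,\ |u|=1}\ \max_{b\in A}\ u\cdot\big(o(b)-o(a)\big).
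\]
For instance, $\sigma(a)\geq t\delta$ if in $t$ of the menus, $a$ passes over an action that is better by $\delta$ in every coordinate. Let $\nu$ be the measure on $\R^n_{\geq0}$ with density $\prod_i(1+\beta_i)^{-2}$. It depends neither on the menus nor on behavior.

\begin{theorem}\label{thm:likelihood}
Let $M=(A,o)$ be a product of $k\geq n$ normalized menus. For every monotone $P$ and every profile $a$,
\[
\log\frac{P(a)}{\rcl^\nu(a\mid M)}\leq6n\log(4K)+\min\left\{\frac{n\log|A|}{\max\{n,\sigma(a)\}},\ (n+\kappa)\sqrt k\right\}.
\]
\end{theorem}

Fix $n$ and bound the menu sizes, so that $\log|A|=O(k)$. If regret is proportional to $k$, the right-hand side is $O(\log k)$. No monotone model can then beat $\rcl^\nu$ by more than $O(\log k)$ in the log-likelihood of all $k$ choices together. A loss of this order is incurred even when the truth is known to be linear logit and only $\beta$ has to be learned (Clarke and Barron, 1990).

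Likelihood bounds carry over to the individual menus.

\begin{lemma}\label{lem:marginals}
Let $P$ be any distribution on $M=M_1\otimes\cdots\otimes M_k$, and suppose that $D(P\|\rcl^{\mu_0}(M))\leq\delta$ for some $\mu_0$. Then some $\mu$ satisfies
\[
\sum_{j=1}^kD\big(P_j\|\rcl^\mu(M_j)\big)\leq\delta .
\]
In particular, $\Delta(P)\leq\sqrt{\delta/(2k)}$.
\end{lemma}

The theorem and the lemma are proved in Appendix~\ref{app:likelihood}. Taking expectations in Theorem~\ref{thm:likelihood} and applying the lemma gives the following.

\begin{corollary}
In the setting of Theorem~\ref{thm:likelihood}, suppose that each $M_j$ has at most $m$ actions, and that $\sigma(a)\geq\eta k$ with probability at least $1-\varepsilon$ under $P$. Then
\[
\Delta(P)^2\leq\frac{3n\log(4K)}{k}+\frac{n\log m}{2\eta k}+\frac{\varepsilon\log m}{2}.
\]
\end{corollary}

\subsection{Monetary Outcomes}

When $n=1$, the bound does not depend on the payoffs at all, and we can identify the worst case up to a constant.

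\begin{theorem}\label{thm:scalar}
Let $n=1$.
\begin{enumerate}
\item[(i)] For every monotone $P$ on a product $M$ of $k$ menus, there is a $\mu$ such that $P(a)\leq4K\cdot\rcl^\mu(a\mid M)$ for all $a$. Hence $\Delta(P)\leq\sqrt{\log(4K)/(2k)}$.
\item[(ii)] For all sufficiently large $k$ and all $m\geq2$, there is a monotone $P$ on a product of $k$ menus, each with at most $m$ actions, such that
\[
\Delta(P)\geq\frac1{200}\min\left\{1,\sqrt{\frac{\log(km)}{k}}\right\}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:scalar}. Since $K\leq km$, the two bounds match. In particular, monotonicity forces logit behavior for all payoffs if and only if $\log m=o(k)$.

\section{Finite Datasets}\label{sec:finite}

A \emph{dataset} consists of menus $M_1,\ldots,M_d$ and observed choice distributions $p_1,\ldots,p_d$. Say that it is \emph{$r$-consistent} if, on the product of $r$ copies of each menu, there is a monotone distribution whose marginal on every copy of $M_i$ is $p_i$. This asks for the axioms of SSTW to hold on a single product menu. It is a finite system of linear inequalities, and it refers neither to the logit formula nor to any other menu.

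\begin{theorem}\label{thm:finite}
Suppose that $n=1$ or that all outcomes have rational coordinates. There is a constant $C$, depending only on the menus, such that every $r$-consistent dataset with $r\geq2$ admits a $\mu$ with
\[
\max_i\tv\big(p_i,\rcl^\mu(M_i)\big)\leq C\sqrt{\frac{\log r}{r}}.
\]
A dataset lies in the closure of the random coefficients logit datasets if and only if it is $r$-consistent for every $r$.
\end{theorem}

The example in \S\ref{sec:ties} shows that rational outcomes cannot be dispensed with when $n\geq2$. Applying the theorem to larger and larger datasets recovers the characterization on the full domain.

\begin{corollary}[SSTW, Theorem 1]\label{cor:sstw}
A monotone, continuous rule that satisfies IID equals $\rcl^\mu$ for some $\mu$.
\end{corollary}

Both results are proved in Appendix~\ref{app:finite}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:fixed}}\label{sec:proof}

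We first bound $N(a)$ from below. This shows that each profile's probability is controlled by some linear logit rule. We then group profiles by the coefficient of that rule, which proves Theorem~\ref{thm:fixed}. Theorem~\ref{thm:main} follows by averaging over the menus.

Throughout this section the menus are normalized. The gradient of $\log Q_j^\beta(c)$ in $\beta$ is $o_j(c)$ minus the mean outcome under $Q_j^\beta$, and so lies in $[-1,1]^n$. Hence
\begin{equation}\label{eq:lip}
\big|\log Q^\beta(a)-\log Q^\gamma(a)\big|\leq k\|\beta-\gamma\|_1
\quad\text{and}\quad
|G(\beta)-G(\gamma)|\leq k\|\beta-\gamma\|_1 .
\end{equation}

\subsection{Counting Shapley--Folkman Approximations}

Let $\one=(1,\ldots,1)$. If a target $y$ can be reached or exceeded on average by randomizing in each menu, the Shapley--Folkman lemma gives a profile with outcome at least $y-n\one$. The next proposition says how many such profiles there are. Let
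\[
\ell(y)=\sup_{\beta\geq0}\frac{e^{\beta\cdot y}}{\sum_{b\in A}e^{\beta\cdot o(b)}}\in(0,\infty].
\]

\begin{proposition}\label{prop:count}
For every $y\in\R^n$, the set $B=\{b\in A:o(b)\geq y-n\one\}$ satisfies
\[
|B|\geq\frac{1}{(4K)^{3n}\,\ell(y)}.
\]
\end{proposition}

\begin{proof}
If $y$ is not weakly below a point of the convex hull of $o(A)$, separation gives $\beta\geq0$ with $\beta\cdot y>\max_b\beta\cdot o(b)$. Scaling $\beta$ shows that $\ell(y)=\infty$, and there is nothing to prove. So assume that it is.

Treat the sets $A_j$ as disjoint. For each of the $K$ actions $c$, let $W_c$ be an independent standard exponential variable, and let $\varepsilon_c=-\log W_c$. These are Gumbel shocks. Say that $c\in A_j$ \emph{wins at} $\beta$ if it maximizes $\varepsilon_c+\beta\cdot o_j(c)$ over $A_j$. For any fixed $\beta\in\R^n$, this has probability $Q^\beta_j(c)$. Let $\mathcal E$ be the event that
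\[
\min_cW_c\geq\frac1{4K}\quad\text{and}\quad\sum_cW_c\leq4K.
\]
By a union bound and Markov's inequality, $\mathbb{P}[\mathcal E]\geq\frac12$.

\medskip\noindent\emph{Step 1: a linear program.} Maximize $\sum_c\varepsilon_cq_c$ over $q\geq0$ and $z\in\R^n_{\geq0}$, subject to
\[
\sum_{c\in A_j}q_c=1\ \text{ for each }j,\qquad\sum_j\sum_{c\in A_j}q_c\,o_j(c)-z=y.
\]
The feasible set is non-empty and compact, and the $k+n$ constraints are linearly independent. So there is a basis of $k+n$ variables that is both primal and dual feasible. Let $(q,z)$ be its solution, and let $-\beta$ be the dual vector of the last $n$ constraints. Dual feasibility says that $\beta\geq0$, that $\beta_i=0$ whenever $z_i$ is basic, and that every basic action wins at $\beta$.

Each $A_j$ contains a basic action, since the basis matrix has no zero row. Let $b_j$ be a basic action in $A_j$ with the smallest value of $\beta\cdot o_j$. Let $I$ be the set of the remaining $n$ basic variables, and let $S$ be the set of indices $j$ such that $I$ contains an action of $A_j$. Then $|S|\leq n$, and $q_{b_j}=1$ for $j\notin S$. By normalization, $o(b)\geq y+z-|S|\one$, so $b\in B$.

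By the choice of the $b_j$, we have $\beta\cdot o(b)\leq\beta\cdot(y+z)=\beta\cdot y$. Hence $Q^\beta(b)\leq\ell(y)$. Since $b_j$ wins at $\beta$, we also have
\[
e^{\beta\cdot(o_j(c)-o_j(b_j))}\leq W_c/W_{b_j}\quad\text{for all }c\in A_j.
\]
Summing over $c$ shows that $Q_j^\beta(b_j)\geq1/(16K^2)$ on $\mathcal E$. Therefore, on $\mathcal E$,
\begin{equation}\label{eq:small}
\prod_{j\notin S}Q_j^\beta(b_j)\leq(16K^2)^n\,\ell(y).
\end{equation}

\medskip\noindent\emph{Step 2: each basis is unlikely.} Now fix a profile $b$ and a set $I$ of $n$ further variables that together form a basis, and define $S$ as above. Consider the $n$ equations
\[
\beta_i=0\quad(z_i\in I),\qquad
\beta\cdot\big(o_j(c)-o_j(b_j)\big)=\varepsilon_{b_j}-\varepsilon_c\quad(c\in I\cap A_j).
\]
They are the dual equations of the basis, with the multipliers of the first $k$ constraints eliminated. So they have a unique solution $\beta^{b,I}\in\R^n$, and it depends only on the shocks in the menus indexed by $S$.

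Let $F_{b,I}$ be the event that $\beta^{b,I}$ satisfies \eqref{eq:small} and that $b_j$ wins at $\beta^{b,I}$ for every $j\notin S$. Condition on the shocks in the menus indexed by $S$. This fixes $\beta^{b,I}$, and the probability that all the other $b_j$ win is then the left-hand side of \eqref{eq:small}. Thus
\[
\mathbb{P}[F_{b,I}]\leq(16K^2)^n\,\ell(y).
\]

\medskip\noindent\emph{Step 3: a union bound.} By Step 1, the event $\mathcal E$ is covered by the events $F_{b,I}$ with $b\in B$. For each $b$ there are at most $\binom{K-k+n}{n}\leq K^n$ choices of $I$. Hence
\[
\tfrac12\leq|B|\,(16K^3)^n\,\ell(y).
\]
The claim follows, since $2(16K^3)^n\leq(4K)^{3n}$.
\end{proof}

\subsection{From Counting to Logit}

Let $P$ be monotone. Applying Proposition~\ref{prop:count} with $y=o(a)+n\one$, and using \eqref{eq:rank}, gives
\begin{equation}\label{eq:master}
P(a)\leq(4K)^{3n}\sup_{\beta\geq0}\,e^{n|\beta|}Q^\beta(a).
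\end{equation}
The supremum can be infinite. The tie index lets us restrict it to a bounded set.

\begin{lemma}\label{lem:truncate}
For each profile $a$ there is a $\beta$ with $|\beta|\leq\sqrt k$ and
\[
P(a)\leq2(4K)^{3n}e^{(n+\kappa)|\beta|}Q^\beta(a).
\]
\end{lemma}

\begin{proof}
Let $w=P(a)/(2(4K)^{3n})\leq1$. By \eqref{eq:master}, some $\gamma\geq0$ has $e^{n|\gamma|}Q^\gamma(a)\geq w$. If $|\gamma|\leq\sqrt k$, take $\beta=\gamma$. Otherwise let $t=\sqrt k/|\gamma|<1$ and $\beta=t\gamma$. Then
\[
e^{G(\beta)}Q^\beta(a)=\left(\frac{Q^\gamma(a)}{\max_bQ^\gamma(b)}\right)^{t}\geq Q^\gamma(a)^t\geq w^te^{-n|\beta|}\geq we^{-n|\beta|}.
\]
Since $|\beta|^2=k$, the definition of $\kappa$ gives $G(\beta)\leq\kappa|\beta|$.
\end{proof}

The loss in this lemma grows with $|\beta|$. However, a large $\beta$ also makes most choices nearly deterministic. The next inequality lets the two effects cancel.

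\begin{lemma}\label{lem:tv}
Let $p,q$ be distributions on a finite set, and let $v=1-\max_cq(c)$. Then
\[
\tv(p,q)\leq D(p\|q)+2\sqrt{v\,D(p\|q)}.
\]
\end{lemma}

\begin{proof}
Let $c^*$ maximize $q$. Since $p-q$ sums to zero, $\tv(p,q)\leq\sum_{c\neq c^*}|p(c)-q(c)|$. For each $c$,
\[
|p-q|\leq(\sqrt p-\sqrt q)^2+2\sqrt q\,|\sqrt p-\sqrt q|.
\]
By Cauchy--Schwarz, $\tv(p,q)\leq H+2\sqrt{vH}$, where $H=\sum_c(\sqrt{p(c)}-\sqrt{q(c)})^2$. Finally, Jensen's inequality gives $D(p\|q)\geq-2\log\sum_c\sqrt{p(c)q(c)}\geq H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We prove the bound with $\mu$ supported on the grid
\[
\cG=\Big\{\beta\in\tfrac1{nk}\mathbb{Z}^n_{\geq0}:|\beta|\leq\sqrt k\Big\}.
\]
If $n+\kappa>\sqrt k$, the bound exceeds $1$ and any $\mu$ will do. So assume that $n+\kappa\leq\sqrt k$. Then $|\cG|\leq(nk^{3/2}+1)^n\leq(2K^2)^n$.

For each $a$, round the vector from Lemma~\ref{lem:truncate} down to a point $\beta(a)\in\cG$. This moves it by at most $1/k$ in the $\ell_1$ norm. By \eqref{eq:lip},
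\[
P(a)\leq2e^2(4K)^{3n}e^{(n+\kappa)|\beta(a)|}Q^{\beta(a)}(a).
\]
Let $\mu$ be the distribution of $\beta(a)$ under $P$. For $\beta$ in its support, let $P^\beta$ be $P$ conditioned on $\beta(a)=\beta$. Then
\[
D_\beta:=D(P^\beta\|Q^\beta)\leq R_\beta+(n+\kappa)|\beta|,
\qquad\text{where } R_\beta=\log\frac{2e^2(4K)^{3n}}{\mu(\beta)}.
\]
The entropy of $\mu$ is at most $\log|\cG|$, so
\[
R:=\sum_\beta\mu(\beta)R_\beta\leq\log(2e^2)+3n\log(4K)+n\log(2K^2)\leq6n\log(4K).
\]

Since $Q^\beta$ is a product measure, $\sum_jD(P_j^\beta\|Q_j^\beta)\leq D_\beta$. Let $V_\beta=\sum_j(1-\max_cQ_j^\beta(c))$. Then $V_\beta\leq k$ and $V_\beta\leq G(\beta)$, and hence
\[
V_\beta D_\beta\leq kR_\beta+(n+\kappa)|\beta|G(\beta)\leq kR_\beta+k(n+\kappa)^2.
\]
Lemma~\ref{lem:tv} and Cauchy--Schwarz now give
\[
\sum_j\tv(P_j^\beta,Q_j^\beta)\leq D_\beta+2\sqrt{V_\beta D_\beta}\leq R_\beta+2\sqrt{kR_\beta}+3(n+\kappa)\sqrt k.
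\]
Averaging over $\mu$ turns $P_j^\beta$ into $P_j$ and $Q_j^\beta$ into $\rcl^\mu(M_j)$. By the convexity of $\tv$ and Jensen's inequality,
\[
\frac1k\sum_j\tv\big(P_j,\rcl^\mu(M_j)\big)\leq\frac Rk+2\sqrt{\frac Rk}+\frac{3(n+\kappa)}{\sqrt k}.
\]
The left-hand side is at most $1$, so we may replace $R/k$ by $\sqrt{R/k}$. As $3\sqrt6<8$, the theorem follows.
\end{proof}

\subsection{Random Menus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $K=km$, and implicit constants depend only on $n$ and $m$.

\medskip\noindent\emph{Step 1: the tie index.} For a menu $M$ drawn from $\pi$, let
\[
g(\beta)=-\log\max_c\mnl^\beta(c\mid M)\in[0,\log m],\qquad\theta(t)=\sup_{|\beta|\geq t}\E\,g(\beta).
\]
Then $G(\beta)$ is a sum of $k$ independent copies of $g(\beta)$. Since $e^x\leq1+2x$ on $[0,1]$,
\[
\E\exp\left(\frac{G(\beta)-2k\,\E g(\beta)}{\log m}\right)\leq1.
\]
Let $\cG'$ consist of the vectors with $|\beta|\leq\sqrt k$, rounded up to multiples of $1/(nk)$. Let $Y$ be the positive part of $\max_{\beta\in\cG'}\big(G(\beta)-2k\,\E g(\beta)\big)$. Then $\E e^{Y/\log m}\leq1+|\cG'|$, and so $\E Y=O(\log k)$. By \eqref{eq:lip}, $G(\beta)\leq2k\theta(|\beta|)+Y+1$ whenever $|\beta|\leq\sqrt k$. Therefore
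\begin{equation}\label{eq:kappa}
\E\kappa\leq2\sup_{t\leq\sqrt k}t\,\theta(t)+O\!\left(\frac{\log k}{\sqrt k}\right).
\end{equation}

Suppose that $\pi$ has no ties. For each $u\geq0$ with $|u|=1$, the quantity $\E g(tu)$ decreases to $0$ as $t\to\infty$, and it is continuous in $u$. By Dini's theorem, $\theta(t)\to0$. As $\theta$ is bounded, \eqref{eq:kappa} gives $\E\kappa=o(\sqrt k)$.

Suppose that $\pi$ is $\varphi$-smooth. Using $\log(1+x)\leq x$, we have
\[
g(\beta)\leq\sum_{c<c'}e^{-|\beta\cdot(o(c)-o(c'))|},
\]
and each term has expectation at most $2\varphi/|\beta|$. So $\theta(t)\leq m^2\varphi/t$, and \eqref{eq:kappa} gives $\E\kappa\leq2m^2\varphi+O(\log k/\sqrt k)$.

Let $\delta_k$ be the expectation of the bound in Theorem~\ref{thm:fixed}. We have shown that $\delta_k\to0$ in the first case, and that $\delta_k\leq C\sqrt{\log k/k}$ in the second.

\medskip\noindent\emph{Step 2: one measure for all menus.} The measure from Theorem~\ref{thm:fixed} depends on the realized menus, and we need one that does not. Let $f$ be a measurable map from menus to $[0,1]^m$, and let $P=\Phi(M_1\otimes\cdots\otimes M_k)$. Since that measure is supported on $\cG$,
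\begin{align*}
\E\big[f(M)\cdot\Phi_k(M)\big]&=\E\Big[\frac1k\sum_jf(M_j)\cdot P_j\Big]\\
&\leq\delta_k+\E\Big[\max_{\beta\in\cG}\frac1k\sum_jf(M_j)\cdot\mnl^\beta(M_j)\Big]\\
&\leq\delta_k+\sqrt{\frac{\log|\cG|}{2k}}+\max_{\beta\in\cG}\E\big[f(M)\cdot\mnl^\beta(M)\big].
\end{align*}
The last line is Hoeffding's bound on the expected maximum of $|\cG|$ averages of independent $[0,1]$-valued variables. Put $\varepsilon_k=\delta_k+\sqrt{\log|\cG|/(2k)}$, and note that $\log|\cG|=O(\log k)$. We have shown that
\[
\sup_f\,\min_\mu\,\E\big[f(M)\cdot(\Phi_k(M)-\rcl^\mu(M))\big]\leq\varepsilon_k,
\]
where $\mu$ ranges over the distributions on $\cG$. The expectation is affine in each of $f$ and $\mu$, and $\mu$ ranges over a finite-dimensional simplex. By the minimax theorem (Sion, 1958), we may exchange the supremum and the minimum. For fixed $\mu$, the supremum over $f$ equals $\E\,\tv(\Phi_k(M),\rcl^\mu(M))$. This completes the proof.
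\end{proof}

\section{Conclusion}

When a decision is one of many with additive outcomes, random coefficients logit follows approximately from the requirement that better totals be more likely. This gives the model a justification that does not depend on the shape of utility or the source of errors. It also gives its rejection a meaning. In the environment of Theorem~\ref{thm:main}, data far from every random coefficients logit rule show that the decision maker either combines few decisions or violates monotonicity over the totals.

Monotonicity over totals is a substantive assumption. SSTW show, for example, that it fails for a decision maker who applies probit to each decision separately.

Two questions remain open. Our lower bounds use specially designed menus, and we do not know whether the rate in Theorem~\ref{thm:main} is optimal for smooth distributions. We have also assumed that every combination of actions is feasible. Extending the counting argument to budget constraints, or to decisions that change later menus, could give similar foundations for constrained and dynamic logit models.

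\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\small}
\item Barvinok, A. (2013). A bound for the number of vertices of a polytope with applications. \emph{Combinatorica} 33.
\item Barvinok, A. and J. Hartigan (2010). Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes. \emph{Advances in Applied Mathematics} 45.
\item Barvinok, A. and A. Samorodnitsky (2007). Random weighting, asymptotic counting, and inverse isoperimetry. \emph{Israel Journal of Mathematics} 158.
\item Berry, S., J. Levinsohn and A. Pakes (1995). Automobile prices in market equilibrium. \emph{Econometrica} 63.
\item Cator, E. and P. A. Ferrari (2026). Gibbs conditioning principle for log-concave independent random variables. arXiv:2512.24910.
\item Chen, L., B. Ma, Y. Mao and G. Zhang (2026). Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067.
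\item Clarke, B. and A. Barron (1990). Information-theoretic asymptotics of Bayes methods. \emph{IEEE Transactions on Information Theory} 36.
\item Cook, W., A. Gerards, A. Schrijver and \'E. Tardos (1986). Sensitivity theorems in integer linear programming. \emph{Mathematical Programming} 34.
\item Cover, T. and J. Thomas (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.
\item Csisz\'ar, I. (1984). Sanov property, generalized I-projection and a conditional limit theorem. \emph{Annals of Probability} 12.
\item Diaconis, P. and D. Freedman (1988). Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. \emph{Journal of Theoretical Probability} 1.
\item Dyer, M., A. Frieze and C. McDiarmid (1986). On linear programs with random costs. \emph{Mathematical Programming} 35.
\item Erlander, S. and T. E. Smith (1990). General representation theorems for efficient population behavior. \emph{Applied Mathematics and Computation} 36.
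\item Lenard, A. (1978). Thermodynamical proof of the Gibbs formula for elementary quantum systems. \emph{Journal of Statistical Physics} 19.
\item Luce, R. D. (1959). \emph{Individual Choice Behavior}. Wiley.
\item Mat\v{e}jka, F. and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review} 105.
\item McFadden, D. and K. Train (2000). Mixed MNL models for discrete response. \emph{Journal of Applied Econometrics} 15.
\item Pusz, W. and S. Woronowicz (1978). Passive states and KMS states for general quantum systems. \emph{Communications in Mathematical Physics} 58.
\item Saito, K. (2018). Axiomatizations of the mixed logit model. Working paper, Caltech.
\item Salvia, R. and V. Giovannetti (2020). Energy upper bound for structurally stable $N$-passive states. \emph{Quantum} 4.
\item Sandomirskiy, F., P. H. Sung, O. Tamuz and B. Wincelberg (2023). A separability foundation for random coefficients logit. arXiv:2312.04827, revised version.
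\item Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8.
\item Smith, T. E. (1978). A cost-efficiency principle of spatial interaction behavior. \emph{Regional Science and Urban Economics} 8.
\item Starr, R. (1969). Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37.
\item Van Campenhout, J. and T. Cover (1981). Maximum entropy and conditional probability. \emph{IEEE Transactions on Information Theory} 27.
\end{list}

\appendix

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

\begin{proof}
Let $k=8r$. Take $4r$ menus with payoffs $\{0,1-1/k\}$ and $4r$ menus with payoffs $\{0,1\}$. Then $G(\beta)\leq ke^{-\beta/2}$, so $\kappa\leq1$. Under $\mnl^\beta$, the probabilities of the high action in the two types of menus differ by at most $(\beta/k)e^{-\beta/2}\leq1/k$. The same bound therefore holds under every $\rcl^\mu$.

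Let $X$ and $Y$ be the numbers of high actions chosen in the two groups. Let $P$ be uniform on the set $U$ of profiles with total payoff at least $6r-3/8$. It is monotone, and
\[
U=\{X+Y>6r\}\cup\{X+Y=6r,\ X\leq Y\}.
\]
Since $\binom k{t+1}\leq\frac13\binom kt$ for $t\geq6r$, we have $|U|\leq\frac32\binom k{6r}$. By symmetry, the profiles with $X+Y>6r$ contribute zero to the mean of $Y-X$. Hence
\[
\E_P[Y-X]\geq\tfrac23\,\E\big[(Y-X)^+\big],
\]
where the second expectation is under the uniform distribution on $\{X+Y=6r\}$. There $X$ is hypergeometric with mean $3r$ and variance of order $k$. By the central limit theorem for the hypergeometric distribution, the right-hand side is at least a constant times $\sqrt k$.

So under $P$, the probabilities of the high action in the two types differ by at least $c_1/\sqrt k$ for some constant $c_1>0$. Thus $\Delta(P)\geq\frac12(c_1/\sqrt k-1/k)$.
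\end{proof}

\section{Proofs of Theorem~\ref{thm:likelihood} and Lemma~\ref{lem:marginals}}\label{app:likelihood}

\begin{proof}[Proof of Theorem~\ref{thm:likelihood}]
Fix $a$, and write $\sigma=\sigma(a)$. Let $q^*=\max_{|\beta|\leq K}Q^\beta(a)$. Taking $\beta=0$ shows that $q^*\geq1/|A|\geq e^{-K}$. Denote by $L$ the minimum appearing in the theorem. We claim that
\begin{equation}\label{eq:ml}
P(a)\leq2(4K)^{3n}e^Lq^*.
\end{equation}
For the term $(n+\kappa)\sqrt k$, this follows from Lemma~\ref{lem:truncate}. For the other term, if $\sigma\leq n$ then $P(a)\leq1\leq|A|q^*$. If $\sigma>n$, note that $Q^\beta(a)\leq e^{-\sigma|\beta|}$ by the definition of regret. In particular $Q^\beta(a)\leq q^*$ also when $|\beta|>K$. Hence for every $\beta$,
\[
e^{n|\beta|}Q^\beta(a)\leq Q^\beta(a)^{1-n/\sigma}\leq(q^*)^{1-n/\sigma}\leq|A|^{n/\sigma}q^*,
\]
and \eqref{eq:ml} follows from \eqref{eq:master}.

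Let $\beta$ attain $q^*$, and consider the cube $\beta+[0,1/(nk)]^n$. By \eqref{eq:lip}, $Q^\gamma(a)\geq q^*/e$ for all $\gamma$ in it. By the inequality of arithmetic and geometric means, and since $n\leq K$, the density of $\nu$ on the cube is at least
\[
\prod_i(2+\beta_i)^{-2}\geq(2+K/n)^{-2n}\geq(3K/n)^{-2n}.
\]
The cube thus has $\nu$-measure at least $(9K^3)^{-n}$. So
\[
2q^*\leq2e(9K^3)^n\,\rcl^\nu(a\mid M)\leq(4K)^{3n}\,\rcl^\nu(a\mid M).
\]
Substituting into \eqref{eq:ml} proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marginals}]
Draw $a$ from $P$, and then draw $\beta$ from the posterior $Q^\beta(a)\,d\mu_0(\beta)/\rcl^{\mu_0}(a\mid M)$. Let $\mu$ be the resulting distribution of $\beta$, and let $P^\beta$ be the conditional distribution of $a$ given $\beta$. The joint distribution has density $P(a)/\rcl^{\mu_0}(a\mid M)$ with respect to $Q^\beta(a)\,d\mu_0(\beta)$. By the chain rule,
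\[
\delta\geq D(\mu\|\mu_0)+\int D(P^\beta\|Q^\beta)\,d\mu\geq\sum_j\int D(P_j^\beta\|Q_j^\beta)\,d\mu\geq\sum_jD\big(P_j\|\rcl^\mu(M_j)\big).
\]
The second inequality holds because $Q^\beta$ is a product measure, and the third by the joint convexity of $D$. The bound on $\Delta(P)$ follows from Pinsker's inequality, $\tv^2\leq D/2$, and Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem~\ref{thm:scalar}}\label{app:scalar}

\begin{proof}[Proof of (i)]
When $n=1$, a monotone distribution is a mixture of uniform distributions on non-empty sets of the form $U=\{b:o(b)\geq s\}$. It suffices to find, for each such $U$, a $\beta\geq0$ with $1/|U|\leq4K\,Q^\beta(b)$ for all $b\in U$. We follow the median argument in Chen et al.\ (2026, \S2.2).

If $|U|\geq|A|/2$, take $\beta=0$. Otherwise choose $\beta$ with $Q^\beta(U)=\frac12$, which is possible because $Q^\beta(U)\to1$ as $\beta\to\infty$. Let $q=\min_{b\in U}Q^\beta(b)$. Every profile outside $U$ has probability at most $q$.

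Draw two independent profiles from $Q^\beta$, and change the first into the second one coordinate at a time. Each intermediate profile has distribution $Q^\beta$. With probability $\frac14$ the path starts in $U$ and ends outside it, so some step leaves $U$. The probability that step $j$ goes from a given $b\in U$ to a given $b'\notin U$, differing from $b$ only in coordinate $j$, is
\[
Q^\beta(b)\,Q_j^\beta(b'_j)=Q^\beta(b')\,Q_j^\beta(b_j)\leq q.
\]
There are at most $K|U|$ such pairs. Hence $\frac14\leq qK|U|$, as required. The bound on $\Delta(P)$ follows from Lemma~\ref{lem:marginals}.
\end{proof}

\begin{proof}[Proof of (ii)]
Let
\[
r=\lfloor k/2\rfloor,\qquad L=\log(km),\qquad\tau=\min\{1,\sqrt{L/k}\},\qquad\eta=(8rL)^{-1/2}.
\]
Take $r$ \emph{major} menus, each with one action paying $0$ and $m-1$ actions paying $-1$. Take $r$ \emph{minor} menus with payoffs $\pm\eta$. If $k$ is odd, add a one-action menu paying $0$. Let $W$ be the number of major menus in which $-1$ is chosen, and let $\eta X$ be the total from the minor menus. Let $P$ be uniform on $\{\eta X-W\geq0\}$. We compare the means of
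\[
T=\frac Wr+\frac X{2r}.
\]

The support of $P$ has at least $2^{r-1}$ profiles with $W=0$. By Hoeffding's inequality, the number with $W=w\geq1$ is at most
\[
(km)^w\,2^re^{-w^2/(2r\eta^2)}=2^re^{wL-4w^2L}\leq2^re^{-3wL}.
\]
So $P(W\geq1)\leq4e^{-3L}\leq k^{-2}$. The profiles with $W=0$ contribute to $\E_PX$ at most the mean of $|X|$ under uniform signs, which is at most $\sqrt r$. Hence, for large $k$,
\[
\E_PT\leq\frac1{2\sqrt r}+\frac2{k^2}\leq\frac1{\sqrt k}.
\]

Under $Q^\beta$, the mean of $T$ is
\[
\frac{m-1}{m-1+e^\beta}+\frac12\tanh(\beta\eta).
\]
If $\beta\geq L/4$, then $\beta\eta\geq\tau/8$, and the second term is at least $\tau/32$. If $\beta\leq L/4$, then
\[
(m-1)e^{-\beta}\geq\frac m2(km)^{-1/4}\geq\frac{e^{L/4}}{2\sqrt k}\geq\frac12\sqrt{\frac Lk},
\]
and the first term is at least $\tau/4$. So the mean of $T$ is at least $\tau/32$ under every $\rcl^\mu$.

The two means differ by at most $\frac1r\sum_j\tv(P_j,\rcl^\mu(M_j))$. Since $k\leq3r$, we obtain $\Delta(P)\geq\frac13(\tau/32-1/\sqrt k)$. As $\tau\sqrt k\geq\sqrt{\log k}$, this is at least $\tau/200$ for large $k$, uniformly in $m$.
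\end{proof}

\section{Proofs of Theorem~\ref{thm:finite} and Corollary~\ref{cor:sstw}}\label{app:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $P$ witness $r$-consistency on the product menu $M$. Below, $C$ denotes constants that depend only on $M_1,\ldots,M_d$. We claim that some $\mu_0$ satisfies
\begin{equation}\label{eq:poly}
P(a)\leq r^C\,\rcl^{\mu_0}(a\mid M)\quad\text{for all }a.
\end{equation}
For $n=1$ this is Theorem~\ref{thm:scalar}(i). Suppose then that outcomes are rational.

The \emph{type} $t$ of a profile $a$ records the number $t_{ic}$ of copies of $M_i$ in which $c$ is chosen. Consider real arrays $x\geq0$ with $\sum_cx_{ic}=r$ for each $i$, and let
\[
F(x)=\sum_{i,c}x_{ic}\log\frac r{x_{ic}},\qquad o(x)=\sum_{i,c}x_{ic}\,o_i(c).
\]
Let $x$ maximize $F$ subject to $o(x)\geq o(a)$. The minimax theorem and the Gibbs variational principle give
\[
F(x)=\inf_{\beta\geq0}\max_{x'}\big[F(x')+\beta\cdot(o(x')-o(a))\big]=-\log\sup_{\beta\geq0}Q^\beta(a).
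\]

We round $x$ as in Cook et al.\ (1986). The difference $x-t$ lies in the cone of arrays $z$ that have zero row sums, satisfy $o(z)\geq0$, and lie in a given closed orthant. There are finitely many such cones, and they do not depend on $r$. Each is a rational polyhedral cone, and so is generated by finitely many integer arrays $h$. Write $x-t=\sum_h\lambda_hh$ with $\lambda_h\geq0$, and put $t'=t+\sum_h\lfloor\lambda_h\rfloor h$.

Each entry of $t'$ lies between the corresponding entries of $t$ and $x$, so $t'$ is a type. Moreover, $o(t')\geq o(a)$ and $\|t'-x\|_1\leq C$. The latter implies $F(t')\geq F(x)-C\log r$. The number of profiles of type $t'$ is at least $r^{-C}e^{F(t')}$ (Cover and Thomas, 2006, Theorem 11.1.3). By \eqref{eq:rank},
\[
P(a)\leq r^C\sup_\beta Q^\beta(a).
\]
Now $Q^\beta(a)$ depends on $a$ only through its type, and there are at most $r^C$ types. For each type, pick a $\beta$ that attains at least half of the supremum. Letting $\mu_0$ be uniform on these points proves \eqref{eq:poly}.

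By Lemma~\ref{lem:marginals}, some $\mu$ satisfies $r\sum_iD(p_i\|\rcl^\mu(M_i))\leq C\log r$. Pinsker's inequality gives the stated bound. In particular, a dataset that is $r$-consistent for all $r$ lies in the closure of the random coefficients logit datasets.

Conversely, the dataset generated by $\rcl^\mu$ is $r$-consistent, as witnessed by $\rcl^\mu(M)$. The $r$-consistent datasets form a linear image of a compact polytope, and hence a closed set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sstw}]
By monotonicity and IID, every dataset generated by $\Phi$ is $r$-consistent for all $r$. Enumerate the menus with rational outcomes. By Theorem~\ref{thm:finite}, there is a measure $\mu_s$ such that $\rcl^{\mu_s}$ is within $1/s$ of $\Phi$ on each of the first $s$ menus.

Fix two action labels. For rational $\delta>0$, let $p_\delta$ be the probability that $\Phi$ gives to the better action when their outcomes are $0$ and $\delta\one$. Under $\mnl^\beta$ this probability is at least $\frac12$, and it is at least $\frac12+\frac15$ if $|\beta|\geq1/\delta$. Therefore
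\[
\limsup_s\mu_s\{|\beta|\geq1/\delta\}\leq5\big(p_\delta-\tfrac12\big).
\]
By continuity and monotonicity, $p_\delta\to\frac12$ as $\delta\to0$. So the sequence $(\mu_s)$ is tight, and a subsequence converges weakly to some $\mu$. Then $\Phi=\rcl^\mu$ on all menus with rational outcomes. Both rules are continuous, so they agree on all menus.
\end{proof}

\end{document}
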